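\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\nil}{\langle\rangle}
\newcommand{\lh}{\mathit{lh}}

\title{Unary collapsing functions and maximal linear extensions of sequences with gap-condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rathjen, Van der Meeren and Weiermann proved that $n\geq2$ addition-free theta functions generate the ordinal $\om_{n+1}$, whereas the underlying sequences with gap-condition have maximal order type $\om_{2n-1}$. They asked whether other unary functions reach this maximum. We give such functions explicitly. We also show that, in uniform unary notation systems, every theta function other than the first and the last costs exactly one exponential. We then allow any ordinal $\nu\geq2$ of labels. The theta functions generate the transfinite tower $\om_{1+\nu}$, and we determine all $\nu$ for which this is maximal. For every $\nu$, some unary notation system is maximal.
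\end{abstract}

\section{Introduction}

Friedman's gap-condition turns Kruskal's theorem into a combinatorial statement that is independent of $\Pi^1_1\text{-}\mathsf{CA}_0$ \cite{Simpson}. Its strength comes from a close relation between gap-embeddings and collapsing functions. Sch\"utte and Simpson \cite{SS} showed that this relation persists for finite sequences, where the relevant notation systems have no addition.

Rathjen, Van der Meeren and Weiermann \cite{RVW} examined how tight the relation is. The countable terms $T_n[0]$ built from $\vt_0,\dots,\vt_{n-1}$ form a linear extension of a gap-order of maximal order type $\om_{2n-1}$, where $\om_k$ is a tower of $k$ omegas. Their main theorem says that the order type of this extension is only $\om_{n+1}$ for $n\geq2$. They reached $\om_{2n-1}$ with binary functions and left open whether unary functions can do so. Freund \cite{Freund} later derived the two linear extensions from two different recursive constructions of sequences. Gordeev \cite{Gordeev} studied gap-sequences with arbitrary ordinal labels, and Uftring \cite{Uftring} computed their maximal order types.

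We first answer the question about unary functions. Let $\Om$ be the first uncountable ordinal and $\vt:\Om^2\to\Om$ the addition-free theta function. In Section~\ref{sec:explicit} we show that the functions
\[\Theta_i(\Om^i\cdot\delta+\gamma)=\Om^i\cdot\vt(\delta)+\gamma\qquad(\delta<\Om^2,\ \gamma<\Om^i)\]
give a maximal linear extension. With them, the terms in $T_n[0]$ denote every ordinal below $\om_{2n-1}$ exactly once.

It is natural to ask how many of the original functions could have been kept. We define unary notation systems by a few monotonicity conditions and a uniformity condition in the style of Girard's dilators \cite{Girard}. If the comparison law of the theta functions is required at $r$ of the labels $1,\dots,n-2$, then the largest possible order type is exactly
\[\om_{2n-1-r}\]
(Corollary~\ref{cor:tradeoff}). The two ordinals of \cite{RVW} are the extreme cases $r=n-2$ and $r=0$.

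Finally, we remove the restriction to finitely many labels. For every ordinal $\nu\geq2$, the theta functions with labels below $\nu$ have order type
\[\om_{1+\nu},\]
where transfinite towers are given by the hyperexponentials of Fern\'andez-Duque and Joosten (Theorem~\ref{thm:theta}). The resulting pattern differs from the finite one. The extension is maximal for $\nu=\om$ and $\nu=\om+1$. For $\nu=\om+2$ it reaches $\varepsilon_{\om^\om}$ instead of $\varepsilon_{\om^{\om^\om}}$, and it also fails to be maximal for $\nu=\Gamma_0$. Corollary~\ref{cor:when} lists all cases. Theorem~\ref{thm:max} provides a maximal unary notation system for every $\nu$.

\section{Preliminaries}

\subsection{Well-partial-orders}

The maximal order type of a well-partial-order $X$ is denoted by $o(X)$, and a linear extension of this type is called \textbf{maximal}. We write $(X^*,\leq^*)$ for the Higman order and $|P|$ for the order type of a well-ordered set $P$.

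\begin{theorem}[\cite{dJP,Schmidt,KT}]\label{thm:wpo}
Let $X,Y$ be well-partial-orders.
\begin{enumerate}
\item $o(X)$ is the rank of the root in the tree of finite bad sequences from $X$. If there is an order-reflecting map $X\to Y$, then $o(X)\leq o(Y)$.
\item $o(X+Y)=o(X)\oplus o(Y)$ and $o(X\times Y)=o(X)\otimes o(Y)$, where $X+Y$ is the disjoint union and $\oplus,\otimes$ are the natural operations.
\item $o(1^*)=\om$, and $o(a^*)=\om^{\om^a}$ for ordinals $\om\leq a<\varepsilon_0$.
\end{enumerate}
\end{theorem}

In particular, $|P\cup P'|\leq|P|\oplus|P'|$ for subsets of a well-order. Recall that $\om^\xi$ is closed under $\oplus$ and that $\om^{\om^\xi}$ is closed under $\otimes$.

\subsection{Towers and the path order}

For $i\leq j$, let $-i+j$ be the ordinal $\delta$ with $i+\delta=j$. By $\varphi_\gamma$ we mean the usual Veblen functions, starting from $\varphi_0(\xi)=\om^\xi$. The \textbf{hyperexponentials} \cite{FJ1} are the normal functions $e^\delta$ determined by $e^0=\mathrm{id}$, $e^{\delta+\delta'}=e^\delta\circ e^{\delta'}$ and
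\[e^1(\xi)=-1+\om^\xi,\qquad e^{\om^\gamma}(0)=0,\qquad e^{\om^\gamma}(1+\xi)=\varphi_\gamma(\xi)\quad(\gamma>0).\]
Put $\om_\delta:=e^\delta(1)$. This is strictly increasing in $\delta$. For finite $\delta$ it is the usual tower, with $\om_0=1$ and $\om_1=\om$. For infinite $\delta$ it is an epsilon number.

\begin{definition}
The \textbf{path order} on finite sequences of ordinals has the empty sequence as its least element. For ordinals $\alpha,\beta$ and sequences $p,q$, we have $\alpha p<\beta q$ iff
\[(\alpha<\beta\text{ and }p<\beta q)\quad\text{or}\quad(\alpha=\beta\text{ and }p<q)\quad\text{or}\quad(\alpha>\beta\text{ and }\alpha p\leq q).\]
\end{definition}

This is the recursive path order on strings \cite{Dershowitz}. It is a well-order, and it is preserved by concatenation with a fixed sequence on either side. For $0<a<\varepsilon_0$, its restriction to $a^*$ has order type $\om^{\om^{-1+a}}$ (see \cite[Section 2.3.1]{RVW} or \cite{FreundP}).

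\subsection{Sequences with the gap-condition}

Let $O_\nu$ be the set of finite words over an ordinal $\nu\geq1$. We write $\nil$ for the empty word, $\lh(s)$ for the length of $s$ and $Ss$ for its first letter, with $S\nil=-1$. Let $k_is$ be the longest suffix $x$ of $s$ with $Sx\leq i$. For $i\leq\nu$, let $W_i\subseteq O_\nu$ consist of the words all of whose letters are $\geq i$.

For finite $n$, let $T_n\subseteq O_n$ consist of the words in which each letter exceeds the preceding one by at most $1$. By $T_n[i]$ and $O_\nu[i]$ we denote the subsets defined by $Ss\leq i$. We also put
\[Q_n=\{\nil\},\qquad Q_i=\{ib_1\cdots ib_k: k\geq0,\ b_1,\dots,b_k\in Q_{i+1}\}\quad(i<n).\]
Every element of $T_n[i]$ is uniquely of the form $ux$ with $u\in Q_i$ and $x\in T_n[i-1]$. In particular $Q_0=T_n[0]$.

\begin{definition}
A \textbf{weak embedding} of $s=s_0\dots s_{k-1}$ into $t$ is a strictly increasing map $f$ of positions such that $s_p\leq t_{f(p)}$ for all $p$, and $s_p\leq t_q$ whenever $p>0$ and $f(p-1)<q<f(p)$. It is \textbf{strong} if also $s_0\leq t_q$ for all $q<f(0)$. The \textbf{gap-order} on $O_\nu$ is strong embeddability. For the gap-order on $T_n$ we require in addition that $s_p=t_{f(p)}$ for all $p$.
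\end{definition}

These are the conventions of \cite{Uftring} and \cite{RVW}, respectively. Both orders are well-partial-orders, and $o(T_n[0])=\om_{2n-1}$ by \cite{RVW}. Since $s$ embeds weakly into $t$ iff $0s$ embeds strongly into $0t$, the set $O_\nu[0]$ is a copy of the weak order with a new least element.

\begin{theorem}[Uftring \cite{Uftring}]\label{thm:uftring}
We have $o(O_\nu[0])=G(\nu)$ and $o(O_\nu)=H(\nu)$ for the following functions, where always $\delta<\om^{\gamma+1}$. First, $G(0)=1$, $G(n)=\om_{2n-1}$ for $0<n<\om$, and $G(\om^\gamma)=\varphi_\gamma(0)$ if $0<\gamma<\varphi_\gamma(0)$. In all other cases $G(\om^\gamma+\delta)=\varphi_\gamma(G(\delta))$. Second, $H(0)=1$ and $H(\om^\gamma+\delta)=G(\om^\gamma+\delta)^{\om^\gamma}\cdot H(\delta)$.
\end{theorem}

Call $\nu$ \textbf{critical} if the last term $\Gamma$ of its Cantor normal form satisfies $\varphi_\Gamma(0)=\Gamma$. Unfolding the recursions gives $H(\nu)=\prod_{i<\nu}G(-i+\nu)$ and
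\begin{equation}\label{eq:G}
G(\nu)=\begin{cases}
\om_{\lambda+(2n-1)}&\text{if $\nu=\lambda+n$, $\lambda$ is zero or a limit, $0<n<\om$,}\\
\om_\nu&\text{if $\nu$ is a limit and not critical,}\\
e^\nu(2)&\text{if $\nu$ is critical.}
\end{cases}
\end{equation}

\subsection{Unary notation systems}

We regard $i_1\dots i_k\in T_n$ as a term $f_{i_1}\cdots f_{i_k}(0)$. So the argument of the outermost function in $is$ is $\arg(is):=s$.

With transfinitely many labels one has to allow upward jumps. Doing this naively gives the descending sequence $02>013>0124>\cdots$ of theta terms. We therefore follow the auxiliary system $T'_n$ of \cite{RVW} and read a letter $i$ in $O_\nu$ as the composite $f_if_{i+1}\cdots$ of all functions from $i$ on. Accordingly, in $O_\nu$ we put $\arg(is):=(i+1)s$, with the convention $\nu s:=s$.

\begin{definition}\label{def:system}
A \textbf{unary notation system} on $T_n$ or $O_\nu$ is a linear order that satisfies the following conditions for all labels $i$ and all terms of the set in question.
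\begin{itemize}
\item[(U1)] If $Ss<St$, then $s<t$.
\item[(U2)] $k_is<is$.
\item[(U3)] If $\arg(is)<\arg(it)$ and $k_is\leq k_it$, then $is<it$.
\item[(U4)] Let each of $u,v\in W_i$ be empty or begin with $i$, and let $Sx,Sy<i$. Then the truth of $ux<vy$ depends only on $u$, $v$ and on which of $x<y$, $x=y$, $x>y$ holds.
\item[(U5)] (For infinite $\nu$.) If $\lambda\leq\nu$ is a limit and $\lambda s<\lambda t$, then $is<it$ for all sufficiently large $i<\lambda$.
\end{itemize}
The \textbf{theta law} at $i$ is the condition
\begin{itemize}
\item[$(\vt_i)$] If $\arg(is)<\arg(it)$ and $k_is<it$, then $is<it$.
\end{itemize}
\end{definition}

Condition (U4) is the uniformity mentioned in the introduction. By linearity, (U2) and $(\vt_i)$ imply
\begin{equation}\label{eq:theta}
is<it\iff is\leq k_it\ \text{ or }\ \bigl(\arg(is)<\arg(it)\text{ and }k_is<it\bigr).
\end{equation}
On $T_n$, this recursion and (U1) define the order of \cite{RVW}. On $O_\nu$, the relations $is<it$ follow the pattern of Takeuti's orderings $<_i$ of ordinal diagrams \cite{Takeuti}, with the natural sum omitted.

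\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item At most one linear order on $O_\nu$ satisfies (U1), (U2), (U5) and all theta laws.
\item A unary notation system on $O_n$ restricts to one on $T_n$, and each theta law is inherited.
\item A linear order on $T_n$ with (U1)--(U3) extends the gap-order. In particular, it is a well-order.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We show by induction on $\lh(s)+\lh(t)$ that the comparison of $is$ with $it$ is determined for all $i\leq\nu$. For $i=\nu$, use (U1) and the induction hypothesis. If $i$ does not occur in $st$, the comparisons at $i$ and $i+1$ agree by \eqref{eq:theta} and (U1). By (U5) and induction on $j$, the comparison is thus constant on $[i,j]$ if no label from $[i,j)$ occurs. For each of the finitely many labels $i$ that do occur, \eqref{eq:theta} reduces it to the comparison at $i+1$ and to comparisons settled by (U1) or the induction hypothesis.

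2. Let $s<t$ and $Ss,St\leq i+1$. Applying (U3) at $n-1,\dots,i+1$ in turn gives $(i+1)s<(i+1)t$. So (U3) and $(\vt_i)$ pass to $T_n$. The other conditions clearly do.

3. Write $\unlhd$ for the gap-order. An embedding of $s$ into $t$ restricts to one of $k_is$ into $k_it$. Hence $\nil\neq s\unlhd it$ implies either $s\unlhd k_it$, or $s=is'$ with $s'\unlhd t$ and $k_is'\unlhd k_it$. By induction on $\lh(t)$, we obtain $s\leq it$ from (U2) or (U3), respectively.
\end{proof}

The order in the first assertion is called the \textbf{theta order} on $O_\nu$. We construct it in Section~\ref{sec:theta}.

\section{A maximal linear extension given by unary functions}\label{sec:explicit}

For $\delta=\Om\cdot\alpha+\beta$ with $\alpha,\beta<\Om$, put $K\delta=\max(\alpha,\beta)$ and
\[\vt(\delta)=\min\{\zeta>K\delta:\ \vt(\delta')<\zeta\text{ for all $\delta'<\delta$ with }K\delta'<\zeta\}.\]
This is the function of \cite{RW} without the closure under addition and exponentiation. A countable closure argument gives $\vt(\delta)<\Om$.

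\begin{definition}
Define $\Theta_i:\Om^{i+2}\to\Om^{i+1}$ by $\Theta_i(\Om^i\cdot\delta+\gamma)=\Om^i\cdot\vt(\delta)+\gamma$ for $\delta<\Om^2$ and $\gamma<\Om^i$. The value of a term in $T_n$ is given by $V(\nil)=0$ and $V(is)=\Theta_i(V(s))$.
\end{definition}

Note that $\Om^i\leq V(is)<\Om^{i+1}$, so all values are defined.

\begin{theorem}\label{thm:explicit}
For $n\geq1$, the map $V$ is injective on $T_n$ and induces a unary notation system. It maps $T_n[0]$ onto $\om_{2n-1}$.
\end{theorem}
\begin{proof}
Define $v_i:Q_i\to\Om$ by $v_i(\nil)=0$ and $v_i(ibu)=\vt(\Om\cdot v_{i+1}(b)+v_i(u))$ for $b\in Q_{i+1}$, $u\in Q_i$. Induction on $\lh(u)$ gives
\begin{equation}\label{eq:V}
V(ux)=\Om^i\cdot v_i(u)+V(x)\qquad(u\in Q_i,\ x\in T_n[i-1]).
\end{equation}
We show by downward induction that $v_i$ is a bijection onto an ordinal $a_i$, where $a_n=1$ and $a_i=\om^{\om^{-1+a_{i+1}}}$.

By the definition of $\vt$, the map with $F(\nil)=0$ and $F(\alpha p)=\vt(\Om\cdot\alpha+F(p))$ respects the three clauses of the path order. So $v_i$ is injective, and its range $C=F[a_{i+1}^*]$ has order type $a_i$. Let $\eta$ be the least ordinal outside $C$. Lowering all letters by one shows that $C$ contains the range of $v_{i+1}$, so $a_{i+1}\leq\eta$. Suppose $C\neq\eta$. Then there is a least $\delta=\Om\cdot\alpha+\beta$ with $\alpha<a_{i+1}$, $\beta<\eta$ and $\vt(\delta)\geq\eta$. By minimality, $\eta$ satisfies the condition that defines $\vt(\delta)$. Hence $\eta=\vt(\delta)\in C$, a contradiction.

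Thus $V$ maps $T_n[0]$ onto $a_0=\om_{2n-1}$. Condition (U1) is clear, and injectivity and (U4) follow from \eqref{eq:V}. For $s\in T_n[i+1]$, write $V(s)=\Om^{i+1}\alpha+\Om^i\beta+\gamma$ with $\alpha,\beta<\Om$ and $\gamma<\Om^i$. Then
\[V(k_is)=\Om^i\beta+\gamma,\qquad V(is)=\Om^i\cdot\vt(\Om\alpha+\beta)+\gamma.\]
This gives (U2). If $t$ has the coefficients $\alpha',\beta',\gamma'$, the premises of (U3) imply $\alpha\leq\alpha'$ and $\beta\leq\beta'$. If one of these inequalities is strict, then $\vt(\Om\alpha+\beta)<\vt(\Om\alpha'+\beta')$. Otherwise $\gamma<\gamma'$. In both cases $V(is)<V(it)$.
\end{proof}

Together with Lemma~\ref{lem:basic}, this yields the following.

\begin{corollary}
The unary functions $\Theta_0,\dots,\Theta_{n-1}$ give a maximal linear extension of the gap-order on $T_n[0]$.
\end{corollary}

On $T_n[0]$, this is the linear order that \cite{RVW} obtains from binary functions. The difference from the theta functions already shows in $T_3$. There $112<120$ in the theta order, while $V(112)=\Om\cdot(\om+1)>\Om\cdot\om+1=V(120)$.

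\section{Notation systems obtained from scales}

All further systems come from one construction. A \textbf{prewellorder} is a total quasi-order $\precsim$ whose strict part $\prec$ is well-founded. We write $\sim$ for the associated equivalence and $[u]$ for the class of $u$. The \textbf{type} of a set is the order type of its classes.

Each $u\in W_i$ is uniquely of the form $b_0ib_1\cdots ib_k$ with $k\geq0$ and $b_l\in W_{i+1}$. We call the $b_l$ its \textbf{$i$-blocks}. Put $\ell_iu=b_k$. Put $r_iu=b_0i\cdots ib_{k-1}$ if $k>0$, and $r_iu=\bot$ if $k=0$.

\begin{definition}
A \textbf{scale} on $W_\delta$ is a prewellorder such that for $\delta\leq i<\nu$ and $p,q,u,v\in W_i$:
\begin{itemize}
\item[(S1)] if $p\precsim q$ and $u\precsim v$, then $piu\precsim qiv$, and this is strict if $u\prec v$;
\item[(S2)] $p\prec piu$ and $u\precsim piu$.
\end{itemize}
It is \textbf{monotone} if also
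\begin{itemize}
\item[(S3)] $piq\precsim pjq$ whenever $\delta\leq i<j<\nu$ and $p,q\in W_{i+1}$.
\end{itemize}
\end{definition}

We use two ways of extending a scale from $W_{i+1}$ to $W_i$. Let $w$ be an ordinal-valued function on the blocks with $b\precsim c\Leftrightarrow w(b)\leq w(c)$. The \textbf{sum rule} at $i$ compares words $b_0i\cdots ib_k$ by the ordinals
\[\om^{w(b_0)}+\dots+\om^{w(b_k)}.\]
Such sums, not necessarily in normal form, also underlie the upper bound in \cite{RVW}. The \textbf{path rule} at $i$ compares the sequences $w(b_0)\dots w(b_k)$ in the path order. Neither rule depends on the choice of $w$, and both give (S1) and (S2) at $i$.

\begin{lemma}\label{lem:scale}
Every scale satisfies $p\prec pjq$ and $q\precsim pjq$ for all words $p,q$ and letters $j$. Condition (S3) holds at every label with the sum rule. In a monotone scale, $u\precsim v$ whenever $u$ embeds weakly into $v$.
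\end{lemma}
\begin{proof}
We prove the two inequalities by induction on $\lh(pq)$, together with $pjq\precsim pjjq$ and, for monotone scales, $pjq\precsim pj'q$ for $j<j'$. Let $m$ be the least letter of $pjq$. If $m$ does not occur in $pq$, then $m=j$ and the claims follow from (S1)--(S3). If $p=p'mp''$, apply the induction hypothesis to $p'',q$. If $q=q'mq''$, apply it to $p,q'$. In both cases (S1) and (S2) at $m$ give the claims.

For $p,q\in W_{i+1}$ and $j>i$ we now get $\om^{w(p)}+\om^{w(q)}\leq\om^{w(pjq)}$. This is (S3) for the sum rule. Finally, if $u$ embeds weakly into $v$, then $v$ arises from $u$ by doubling letters, raising letters and attaching words at both ends.
\end{proof}

Fix a scale on $O_\nu=W_0$. We refine it to a strict order $\sqsubset$ by recursion on $\lh(uv)$. If $i$ is the least letter of $uv$, let
\begin{equation}\label{eq:pure}
u\sqsubset v\iff([u],\ell_iu,r_iu)<_{lex}([v],\ell_iv,r_iv).
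\end{equation}
The last two entries are compared by $\sqsubset$, with $\bot$ least. Then \eqref{eq:pure} holds for every $i$ with $u,v\in W_i$, since it is trivial if $i$ does not occur. Induction on the total length of the words involved shows that $\sqsubset$ is linear.

\begin{lemma}\label{lem:pure}
Let $p,q,u,v\in W_i$.
\begin{enumerate}
\item $u\sqsubset piu$.
\item If $p\sqsubset q$, then $piu\sqsubset qiu$.
\item If $p\precsim q$ and $u\sqsubset v$, then $piu\sqsubset qiv$.
\item Assume the sum rule at $i$. Let $p\in W_{i+1}$ and $p\prec c$, where $c$ is the first $i$-block of $v$. Then $piv\sim v$, and $u\sqsubset v$ implies $piu\sqsubset v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\lh(u)$. Note that $\ell_i(piu)=\ell_iu$. Moreover, $r_i(piu)$ equals $p$ if $r_iu=\bot$, and $pi(r_iu)$ otherwise.

In 1 and 2, the first entries in \eqref{eq:pure} are weakly in the required order by (S2) and (S1), and the second entries agree. The third entries are strictly in the required order. This is immediate if $r_iu=\bot$, and it is the induction hypothesis otherwise.

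In 4, we have $piv\sim v$ because $\om^{w(p)}+\om^{w(c)}=\om^{w(c)}$. So in both 3 and 4, (S1) puts the first entries weakly in order, and strictly if $u\prec v$. We may therefore assume $u\sim v$, $\ell_iu=\ell_iv$ and $r_iu\sqsubset r_iv$. Then $r_iv\neq\bot$, and it has the same first block as $v$. If $r_iu\neq\bot$, the induction hypothesis applies. If $r_iu=\bot$, use $p\precsim q\prec qi(r_iv)$ for 3 and $p\prec c\precsim r_iv$ for 4.
\end{proof}

\begin{definition}\label{def:induced}
The order $<$ on $O_\nu$ \textbf{induced} by the scale has least element $\nil$. Any other word is uniquely of the form $iux$ with $u\in W_i$ and $Sx<i$. Such words are compared lexicographically by the tuples
\[(i,[u],x,u),\]
using $<$ recursively in the third entry and $\sqsubset$ in the fourth.
\end{definition}

\begin{theorem}\label{thm:induced}
The induced order is a unary notation system. It satisfies the theta law at every label with the sum rule. If the scale is monotone, the induced order extends the gap-order on $O_\nu$.
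\end{theorem}
\begin{proof}
Linearity follows by induction on length, and (U1) and (U4) are built in. For (U5), note that a decomposition $s=ux$ with $u\in W_\lambda$ and $Sx<\lambda$ is also the decomposition at all large $i<\lambda$.

For the remaining conditions write $s=bs'$ and $t=ct'$, where $b,c\in W_{i+1}$, $s'=k_is$ and $t'=k_it$. Condition (U2) follows from (U1) if $Ss'<i$, and from Lemma~\ref{lem:pure}(1) if $Ss'=i$. The premise $\arg(is)<\arg(it)$ says, also when $i+1=\nu$, that
\begin{equation}\label{eq:arg}
([b],s',b)<_{lex}([c],t',c).
\end{equation}
In particular $b\precsim c$.

\emph{Condition (U3).} Assume \eqref{eq:arg} and $s'\leq t'$. If $St'<i$, then \eqref{eq:arg} is the definition of $is<it$. So let $t'=ivy$ as in Definition~\ref{def:induced}. If $Ss'<i$, then $b\precsim c\prec civ$ gives $is<it$. Otherwise $s'=iux$, and we need
\[([biu],x,biu)<_{lex}([civ],y,civ).\]
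If $u\prec v$, or if $u\sim v$ and $x<y$, this follows from (S1). If $x=y$ and $u\sqsubset v$, use Lemma~\ref{lem:pure}(3). In the remaining case $s'=t'$, so $b\sqsubset c$ and Lemma~\ref{lem:pure}(2) applies.

\emph{The theta law.} By (U3) we may assume $t'<s'<it$. Then \eqref{eq:arg} gives $b\prec c$. Write $it=ivy$, so that $c$ is the first $i$-block of $v$. If $Ss'<i$, then $b\prec c\precsim v$ suffices. If $s'=iux$, then $([u],x,u)<_{lex}([v],y,v)$. By (S1) and Lemma~\ref{lem:pure}(4), this remains true with $biu$ in place of $u$. Thus $is<it$.

\emph{The gap-order.} Let the scale be monotone. We first show by induction on $\lh(uv)$ that a weak embedding of $u$ into $v$ implies $u\sqsubseteq v$. By Lemma~\ref{lem:scale}, we may assume that $u\sim v$ and that both words are nonempty. Then $u$ does not embed into a proper prefix of $v$, so its last letter is mapped to the last letter of $v$. Let $i$ be the least letter of $uv$. By the gap-condition, $\ell_iu$ is mapped into $\ell_iv$, whence $\ell_iu\sqsubseteq\ell_iv$. If these blocks are equal and $r_iu\neq\bot$, then $r_iv\neq\bot$ and $r_iu$ is mapped into $r_iv$. So $u\sqsubseteq v$ by \eqref{eq:pure}.

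Now let $s$ embed strongly into $t$. We prove $s\leq t$ by induction on $\lh(t)$. As $Ss\leq St$, we may assume $s=iux$ and $t=ivy$. By the gap-condition $iu$ is mapped into $iv$, so $u\sqsubseteq v$. If $x$ is mapped into $y$, this embedding is strong, so $x\leq y$ and $s\leq t$. Otherwise the first letter of $x$ is mapped into $v$. Then $u$ embeds weakly into a proper prefix of $v$, so $u\prec v$ and $s<t$.
\end{proof}

\section{The order type of $T_n[0]$ with prescribed theta laws}

Let $n\geq2$ and $A\subseteq\{0,\dots,n-1\}$, and let $r$ be the number of elements of $A\cap\{1,\dots,n-2\}$.

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
There is a unary notation system on $T_n$ that satisfies $(\vt_i)$ for all $i\in A$ and has $|T_n[0]|\geq\om_{2n-1-r}$.
\end{lemma}
\begin{proof}
Define a scale on $O_n$ by downward recursion, with the sum rule at the labels in $A\cup\{0,n-1\}$ and the path rule at the others. By Theorem~\ref{thm:induced} and Lemma~\ref{lem:basic}, the induced order restricts to a system on $T_n$ with the required theta laws.

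The block sequences of the words in $Q_i$ are the sequences $(\nil,b_1,\dots,b_k)$ with $k\geq0$ and $b_l\in Q_{i+1}$. So if $Q_{i+1}$ has infinite type $a<\varepsilon_0$, then $Q_i$ has type $\om^a$ under the sum rule and $\om^{\om^a}$ under the path rule. As $Q_{n-1}$ has type $\om$, the type of $Q_1$ is $a:=\om_{2n-3-r}$.

Choose a $\prec$-increasing sequence $(b_\alpha)_{\alpha<a}$ in $Q_1$. For $x,y\in T_n[0]$, we have $1b_\alpha x<1b_\beta y$ iff $(\alpha,x)<_{lex}(\beta,y)$. Hence $(\vt_0)$, (U3) and (U2) show that $\alpha_1\dots\alpha_k\mapsto0b_{\alpha_1}\cdots0b_{\alpha_k}$ respects the three clauses of the path order. Therefore $|T_n[0]|\geq\om^{\om^a}$.
\end{proof}

\subsection{Upper bound}

Fix a linear order on $T_n$ with (U1)--(U3). It is a well-order by Lemma~\ref{lem:basic}.

\begin{definition}
A \textbf{weight} for $i<n$ is a map $\rho$ from $T_n[i+1]$ into an ordinal such that $\rho s\leq\rho t$ and $k_is<k_it$ imply $s<t$. We then say that $is$ arises from $k_is$ by a \textbf{step} of weight $\rho s$.
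\end{definition}

The terms that arise from $x\in T_n[i]$ by finitely many steps form the set $Q_ix$. Steps increase a term by (U2). Using (U3) and induction on the number of steps, we obtain:
\begin{itemize}
\item[(H)] Let $x<y$ in $T_n[i]$. If $s$ and $t$ arise from $x$ and $y$ by steps with weight sequences $p$ and $q$, and if $p\leq^*q$, then $s<t$.
\end{itemize}

\begin{lemma}\label{lem:weight}
Let $0<i<n$ and let $\rho$ be a weight for $i$ with values in $a$. Then $i-1$ has a weight with values in $o(a^*)$. If $i\leq n-2$, the theta law holds at $i$ and (U4) holds at $i+1$, then $i-1$ has a weight with values in $\om^a$.
\end{lemma}
\begin{proof}
For $s,t\in T_n[i]$, let $s\lhd t$ mean that $s<t$ and $k_{i-1}s>k_{i-1}t$. This relation is transitive and well-founded, and its rank function is a weight for $i-1$. Assign to $s$ the weight sequence of the steps from $k_{i-1}s$ to $s$. By (H), this turns $\lhd$-descending sequences into bad sequences in $a^*$. So all ranks are below $o(a^*)$.

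Now make the additional assumptions. For $b,c\in Q_{i+1}$, let $b\precsim c$ mean that $bx<cy$ for all $x<y$ in $T_n[i]$. By (U4), one such pair suffices. The relation is transitive, as the tails $\nil<0<00$ show. It contains $\leq$, because $b\leq c$ gives $b<c0$. Hence it is a prewellorder. If $b\prec c$, then $b\precsim c$, $b<c$ and $c\not\precsim b$, so (U4) gives $bx<cy$ for all $x,y$. In this case $b0^{k+1}<c0^k$, which forces $\rho(b0^{k+1})<\rho(c0^k)$. So $b\mapsto\min_k\rho(b0^k)$ is strictly increasing with respect to $\prec$, and $\precsim$ has type at most $a$. We may thus replace $\rho$ by the weight that sends $bx$ to the $\precsim$-rank of $b$. Now $\rho s<\rho t$ implies $s<t$.

Define $\sigma:T_n[i]\to\om^a$ by $\sigma x=0$ if $Sx<i$ and by $\sigma(is)=\om^{\rho s}+\sigma(k_is)$. Assume $\sigma x\leq\sigma y$ and $k_{i-1}x<k_{i-1}y$. We prove $x<y$ by induction on $\lh(x)+\lh(y)$. If $Sx<i$, then $x<k_{i-1}y\leq y$. Otherwise $x=is$ and $y=it$. If $\sigma x\leq\sigma(k_it)$, then $x<k_it<y$. If not, then $\sigma(k_it)<\sigma y$. This forces $\sigma y<\om^{\rho t+1}$ and hence $\rho s\leq\rho t$.

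If $\rho s=\rho t$, then $\sigma(k_is)\leq\sigma(k_it)$. So $k_is<k_it$, hence $s<t$, and (U3) applies. If $\rho s<\rho t$, then $s<t$. The induction hypothesis gives $k_is<y$, and $(\vt_i)$ applies.
\end{proof}

The next lemma adapts the analysis of Higman's order in \cite{dJP,Schmidt}. The point is that the bound is governed by the number of weights, although there may be many more steps.

\begin{lemma}\label{lem:size}
Let $i$ have a weight $\rho$ with values in $a$. Assume that $|Q_{i+1}x|\leq d$ for all $x\in T_n[i]$ and that $a,d<\om^{\om^\xi}$. Then $|Q_ix|\leq\om^{\om^{\xi+a}}$ for all $x\in T_n[i]$.
\end{lemma}
\begin{proof}
For $P\subseteq T_n[i]$, let $P^+$ consist of the terms that arise from $P$ by at most one step. For $x\in P$ and $b\in Q_{i+1}$, map $ibx$ to the triple formed by $x$, $\rho(bx)$ and the position of $bx$ in $Q_{i+1}x$. By (U3), this map into $P\times a\times d$ reflects the order. Hence $|P^+|\leq|P|\otimes m$ with $m=(a\otimes d)+1$.

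Let $C_\beta(P)$ be the closure of $P$ under steps of weight $<\beta$, and put $g_\beta=\om^{\om^{\xi+\beta}}$. We prove
\[|C_\beta(P)|\leq|P|\otimes g_\beta\]
by induction on $\beta$ with a side induction on $p=|P|$. The lemma is the case $P=\{x\}$, $\beta=a$. The claim is trivial if $\beta=0$ or $p=0$. If $p$ is not a power of $\om$, split $P$ according to the Cantor normal form of $p$. Then apply the side induction hypothesis and distributivity.

Let $p$ be a power of $\om$, so that $p\otimes g_\beta$ is one as well. Consider $z\in C_\beta(P)$. For some $k$ and some $\gamma<\beta$, it arises from an $x\in P$ by $k$ steps of weight $\leq\gamma$. Suppose that $z'$ arises from some $y\geq x$ by steps of which more than $k$ have weight $\geq\gamma$. After the first step we are above $x$, so (H) gives $z<z'$.

Every element of $C_\beta(P)$ below $z$ therefore lies in one of two sets. The first is $C_\beta(\{y\in P:y<x\})$. Its order type is below $p\otimes g_\beta$ by the side induction hypothesis. The second results from $P$ by $k+1$ applications of $X\mapsto C_\gamma(X^+)$. By the main induction hypothesis, its order type is at most $p\otimes g$, where $g<g_\beta$ is the natural product of $k+1$ factors $m\otimes g_\gamma$. So every proper initial segment of $C_\beta(P)$ has order type below $p\otimes g_\beta$.
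\end{proof}

\begin{theorem}\label{thm:upper}
Consider a linear order on $T_n$ with (U1)--(U3). For each $i\in A\cap\{1,\dots,n-2\}$, assume the theta law at $i$ and (U4) at $i+1$. Then $|T_n[0]|\leq\om_{2n-1-r}$.
\end{theorem}
\begin{proof}
Put $h_{n-2}=1$. For $1\leq i\leq n-2$, let $h_{i-1}=h_i+1$ if $i\in A$ and $h_{i-1}=h_i+2$ otherwise. The constant map is a weight for $n-1$. By Lemma~\ref{lem:weight} and Theorem~\ref{thm:wpo}, each $i\leq n-2$ has a weight with values in $\om_{h_i}$.

The sets $Q_{n-1}x$ have order type $\om$. By downward induction, $|Q_ix|\leq\om_{h_i+2}$ for $i\leq n-2$ and $x\in T_n[i]$. Indeed, Lemma~\ref{lem:size} applies with $a=\om_{h_i}$, $d=\om_{h_i+1}$ and $\xi=\om_{h_i-1}+1$, and we have $\xi+a=a$. Finally, $h_0+2=2n-1-r$.
\end{proof}

\begin{corollary}\label{cor:tradeoff}
Among the unary notation systems on $T_n$ that satisfy the theta law at all labels in $A$, the largest order type of $T_n[0]$ is $\om_{2n-1-r}$. In particular, a system that is maximal on $T_n[0]$ violates the theta law at each of the labels $1,\dots,n-2$.
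\end{corollary}

Taking all labels for $A$ gives the value $\om_{n+1}$ of \cite{RVW}. Note also that (U4) at $n-1$ follows from (U1) and (U3), since a common initial letter $n-1$ can be cancelled. So for $n\geq3$, the theta law at $n-2$ excludes maximality even if uniformity is not assumed.

\section{The theta order with transfinitely many labels}\label{sec:theta}

\subsection{Lower bound}

We need to iterate the sum rule transfinitely. For $P=\{\nil\}$, the next lemma is, up to reversal of words, the computation of the order types of worms by Beklemishev \cite{Beklemishev} and Fern\'andez-Duque and Joosten \cite{FJ2}. We prove the relative version that we use.

\begin{lemma}\label{lem:extension}
Let $\delta\leq\nu$ and let $P\subseteq W_\delta$ carry a prewellorder of type $a>0$. For $i\leq\delta$, let $P_i$ be the set of words $p_0i_1p_1\cdots i_kp_k$ with $k\geq0$, $p_l\in P$ and $i\leq i_l<\delta$. Exactly one prewellorder on $P_0$ extends the given one and obeys the sum rule on $P_i$ for each $i<\delta$. In it, $P_i$ has type $a_i:=e^{-i+\delta}(a)$.
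\end{lemma}
\begin{proof}
Uniqueness follows by induction on $\lh(uv)$. Unless $u,v\in P$, the sum rule at the least letter of $uv$ reduces their comparison to comparisons of blocks.

For existence, we define functions $w_i$ on $P_i$ by recursion on length. If $u\in P$, put $m=\delta$ and let $w_m(u)$ be the rank of $u$. Otherwise let $m$ be the least letter of $u$, and define $w_m(u)$ by the case $i=m$ of
\begin{equation}\label{eq:sum}
1+w_i(b_0i\cdots ib_k)=\om^{w_{i+1}(b_0)}+\dots+\om^{w_{i+1}(b_k)}.
\end{equation}
For $i<m$ put $w_i(u)=e^{-i+m}(w_m(u))$. Then $w_i=e^{-i+j}\circ w_j$ on $P_j$ whenever $i\leq j$. So \eqref{eq:sum} also holds for $k=0$, and $w_0$ defines a prewellorder of the required kind.

We have $a_i=\om^{a_{i+1}}$ for $i<\delta$. Hence $w_i(u)<a_i$ by induction on $\lh(u)$. It remains to show that each $\xi<a_i$ is a value of $w_i$. We use induction on $\xi$, for all $i$ at once. If $\xi$ is in the range of $e^{-i+\delta}$, it is attained on $P$. Assume that it is not, so that $\xi>0$ and $i<\delta$.

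If $\xi$ is not an epsilon number, the exponents in the Cantor normal form of $1+\xi$ are below both $\xi$ and $a_{i+1}$, and \eqref{eq:sum} applies. Otherwise $\xi=e^{\om^\gamma}(\eta)$ for some $\gamma>0$ and $\eta<\xi$. If $-i+\delta<\om^\gamma$, then $\xi$ would be a fixed point of $e^{-i+\delta}$. So $j:=i+\om^\gamma\leq\delta$, and $\eta<a_j$. By induction $\eta=w_j(u)$ for some $u$, and then $\xi=w_i(u)$.
\end{proof}

Take $\delta=\nu$ and $P=\{\nil\}$. We obtain a scale on $O_\nu$ of type $\om_\nu$ with the sum rule at all labels. It is monotone by Lemma~\ref{lem:scale}. By Theorem~\ref{thm:induced}, it induces the theta order, which therefore extends the gap-order and is a well-order. Since $0u<0v$ iff $u\sqsubset v$, we conclude:

\begin{corollary}\label{cor:lower}
In the theta order, $|O_\nu[0]|\geq\om_\nu$.
\end{corollary}

\subsection{Upper bound}

We keep this scale and its rank function $w=w_0$. Let $D(\xi)$ be the order type of $\{u:w(u)<\xi\}$ under $\sqsubset$.

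\begin{lemma}\label{lem:class}
$D(\xi+1)\leq D(\xi)+(1+D(\xi))^{\xi+1}$.
\end{lemma}
\begin{proof}
Let $u^{(j)}$ be the longest suffix of $u$ that lies in $W_j$, and put $f_u(j)=r_j(u^{(j)})$. Then $f_u(j)=\bot$ unless $j$ occurs in $u$. Suppose $w(u)=\xi$ and $f_u(j)\neq\bot$. Lemma~\ref{lem:scale} gives $w(f_u(j))<\xi$. It also gives $j\leq\om_j\leq\xi$, because the one-letter word $j$ has rank $\om_j$. So $f_u$ can be viewed as a function from $\xi+1$ to $1+D(\xi)$ with finite support. Compared at the largest argument where they differ, these functions have order type $(1+D(\xi))^{\xi+1}$.

It suffices to show that $u\sim v$ and $u\sqsubset v$ imply $f_u<f_v$. We use induction on $\lh(uv)$. Let $i$ be the least letter of $uv$. Equal sums of powers of $\om$ have the same last term, so $\ell_iu\sim\ell_iv$. Above $i$, the functions $f_u,f_v$ agree with $f_{\ell_iu},f_{\ell_iv}$, and the latter have the value $\bot$ elsewhere. If $\ell_iu\sqsubset\ell_iv$, the induction hypothesis applies. Otherwise $\ell_iu=\ell_iv$ and $f_u(i)=r_iu\sqsubset r_iv=f_v(i)$.
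\end{proof}

\begin{theorem}\label{thm:theta}
For every ordinal $\nu\geq2$, the theta order on $O_\nu[0]$ has order type $\om_{1+\nu}$.
\end{theorem}
\begin{proof}
Let $\nu$ be infinite, so that $\om_{1+\nu}=\om_\nu$ is an epsilon number. Fix $\eta<\om_\nu$ and put $\kappa=\eta+2$. We claim that $1+D(\xi)\leq2^{\kappa^\xi}$ for all $\xi\leq\eta$. The zero and limit cases are clear. In the successor case, Lemma~\ref{lem:class} with $M=2^{\kappa^\xi}$ gives
\[1+D(\xi+1)\leq M+M^{\xi+1}\leq M^{\xi+2}\leq M^\kappa=2^{\kappa^{\xi+1}}.\]
Hence $D(\eta)<\om_\nu$ for all $\eta<\om_\nu$. Together with Corollary~\ref{cor:lower}, this proves the theorem for infinite $\nu$.

Now let $\nu=n$ be finite. Consider the injection $\psi:O_n\to T_n$ that replaces each letter $i$ by $i(i+1)\cdots(n-1)$, as in \cite{RVW}. It preserves $S$, commutes with $k_i$ and satisfies $\psi(is)=i\psi((i+1)s)$. So the theta order on $T_n$ pulls back to an order with (U1), (U2) and all theta laws. By Lemma~\ref{lem:basic}, both $\psi$ and the inclusion $T_n\subseteq O_n$ preserve the theta orders. Hence $|O_n[0]|=|T_n[0]|=\om_{n+1}$ by Corollary~\ref{cor:tradeoff}.
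\end{proof}

For $\nu=1$ the order type is $\om$. Comparing with \eqref{eq:G}, we obtain the complete list of maximal cases.

\begin{corollary}\label{cor:when}
The theta order is a maximal linear extension of the gap-order on $O_\nu[0]$ if and only if $\nu\leq2$, or $\nu$ is the successor of a limit, or $\nu$ is a limit that is not critical.
\end{corollary}

\section{Maximal unary systems for all ordinals}

\begin{lemma}\label{lem:maxscale}
For every $\nu\geq1$ there is a monotone scale on $O_\nu$ in which $W_i$ has type at least $G(-i+\nu)$ for all $i<\nu$.
\end{lemma}
\begin{proof}
We follow the three cases of \eqref{eq:G}.

\emph{Case 1: $\nu=\lambda+n$ with $\lambda$ zero or a limit and $0<n<\om$.} Use the path rule at the last $n$ labels. For $1\leq k\leq n$, the set $W_{\lambda+(n-k)}$ then has type $\om_{2k-1}$, and all its classes are singletons. So if $\lambda\leq i<j$ and $p,q\in W_{i+1}$, Lemma~\ref{lem:scale} gives $p,q\prec pjq$, and the path rule gives (S3). Extend the scale by Lemma~\ref{lem:extension} with $\delta=\lambda$ and $P=W_\lambda$. For $i<\lambda$, the type of $W_i$ is $e^{-i+\lambda}(\om_{2n-1})=G(-i+\nu)$.

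\emph{Case 2: $\nu$ is a limit and not critical.} Use the sum rule at all labels.

\emph{Case 3: $\nu=\mu+\Gamma$ with $\varphi_\Gamma(0)=\Gamma$.} It suffices to treat $\nu=\Gamma$. Indeed, we can then shift the labels by $\mu$ and apply Lemma~\ref{lem:extension} with $\delta=\mu$ and $P=W_\mu$.

Define $w_i$ on $W_i$ by recursion on length. Put $w_i(\nil)=0$, and put $w_i(j)=\Gamma+(-i+j)$ for a one-letter word $j$. If $\lh(u)\geq2$, let $m$ be the least letter of $u$ and let $b_0,\dots,b_k$ be its $m$-blocks. Set
\[w_m(u)=w_m(b_0)+\Gamma+w_m(b_1)+\dots+\Gamma+w_m(b_k),\qquad w_i(u)=e^{-i+m}(w_m(u)).\]
One-letter words have values in $[\Gamma,\Gamma\cdot2)$, and longer words have values $\geq\Gamma\cdot2$. Hence $w_i$ and $w_0$ define the same prewellorder on $W_i$. It is a scale, because $w_i(piq)=w_i(p)+\Gamma+w_i(q)$ for $p,q\in W_i$.

Condition (S3) is clear if $p=q=\nil$. Otherwise $w_i(pjq)=\om^{w_{i+1}(pjq)}$ is a power of $\om$ above $\Gamma$. By Lemma~\ref{lem:scale}, it is greater than $w_i(p)$ and at least $w_i(q)$. So it is at least $w_i(piq)$.

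Now fix $i<\Gamma$ and $0<\gamma<\Gamma$, and put $\delta=i+\om^\gamma$. Let $P$ consist of the words in $W_\delta$ of length at least $2$. The words $\delta j$ with $j>\delta$, followed by $\delta\delta\delta$, show that $P$ has type at least $\Gamma+1$. For $m<\delta$, each $m$-block $b$ of a word in $P_m$ has length at least $2$. So $w_m(b)=\om^{w_{m+1}(b)}$, and this absorbs a preceding summand $\Gamma$. Thus our scale obeys the sum rule on each $P_m$. By Lemma~\ref{lem:extension}, the set $P_i\subseteq W_i$ has type at least $e^{\om^\gamma}(\Gamma+1)=\varphi_\gamma(\Gamma+1)$. The supremum of these ordinals over $\gamma<\Gamma$ is $\varphi_\Gamma(1)=e^\Gamma(2)$.
\end{proof}

\begin{theorem}\label{thm:max}
For every ordinal $\nu\geq1$, some unary notation system is a maximal linear extension of the gap-order both on $O_\nu[0]$ and on $O_\nu$.
\end{theorem}
\begin{proof}
Take the order induced by the scale of Lemma~\ref{lem:maxscale}. By Theorem~\ref{thm:induced}, it is a unary notation system that extends the gap-order. Let $X_i$ be the order type of the initial segment $\{x:Sx<i\}$. Then $X_0=1$, and Definition~\ref{def:induced} gives $X_{i+1}\geq X_i\cdot G(-i+\nu)$. Hence $X_1\geq G(\nu)$ and $X_\nu\geq\prod_{i<\nu}G(-i+\nu)=H(\nu)$. By Theorem~\ref{thm:uftring}, both values are maximal.
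\end{proof}

Corollary~\ref{cor:tradeoff} concerns finitely many labels, and its upper bound uses (U4) as stated in Theorem~\ref{thm:upper}. We have not determined the corresponding maxima for arbitrary sets of transfinite labels, or for general orders without (U4).

\end{document}
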